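# Torsion of abelian varieties over solvable extensions: a proof without monodromy groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huryn, and independently Lombardo and Szamuely, proved finiteness results for the torsion of an abelian variety without CM factors over solvable extensions of a number field. Their proofs rest on the description of mod-$\ell$ Galois images by reductive groups. We give a short proof in which Faltings's theorem is the only deep input. The description of the Galois images is replaced by an elementary fact: the finite subgroups of the powers of an abelian variety that have boundedly many conjugates are all defined over one number field.

## 1. Introduction

Let $K$ be a number field and $\Gamma_K=\operatorname{Gal}(\overline K/K)$. Let $K^{n\text{-solv}}$ be the compositum of the Galois extensions of $K$ whose groups are solvable of derived length at most $n$, and put $K^{\rm solv}=\bigcup_n K^{n\text{-solv}}$. A simple abelian variety of dimension $g$ over $\overline K$ has *CM* if its endomorphism algebra contains a field of degree $2g$ over $\mathbb Q$.

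**Theorem** ([H, Theorem 1.1]). *Let $A$ be an abelian variety over $K$ such that $A_{\overline K}$ is isogenous to a product of non-CM simple abelian varieties. Then:*

*(a) for every $n$, the torsion subgroup of $A(K^{n\text{-solv}})$ is finite;*

*(b) $A(K^{\rm solv})$ has only finitely many points of prime order.*

### Previous proofs

Zarhin [Z2] proved the case $n=1$ of (a), assuming only that no factor has CM over $K$. The Theorem is due to Huryn [H]. Lombardo and Szamuely obtained (a) independently, from a more general result on étale cohomology, and their argument also gives (b) [LS, Corollary 1.4 and Remark 3.4(2)]. Both proofs use Faltings's theorem, in its $\ell$-adic and mod-$\ell$ forms, together with:

1. the results of Serre and Wintenberger [W] (and, in [H], of Larsen and Pink) that compare the mod-$\ell$ Galois image with the points of a reductive group over $\mathbb F_\ell$;
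2. the theorem that all $\ell$-adic monodromy groups become connected over one finite extension;
3. the structure theory of reductive groups and of their points over finite fields, including results of Borel and Tits;
4. Zarhin's theorems in [Z2].

Part (b) can also be deduced from general theorems of Hui; see [H, Remark 1.2(c)].

### What is new

We prove the full Theorem without any of 1–4. We also use no classification of finite flat group schemes, no bounds on tame inertia weights, and no isogeny estimates. The main step is the following proposition, which comes from reducing an isogeny modulo a uniformizer of its field of definition.

**Proposition 1.** *Let $A$ be any abelian variety over $K$, and let $d\ge1$. There is a finite extension $K'/K$ such that, for all $s\ge1$, every finite subgroup of $A^s(\overline K)$ with at most $d$ conjugates under $\Gamma_K$ is stable under $\Gamma_{K'}$.*

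The argument then has three steps. A solvable linear group has a line with a bounded orbit. By Proposition 1, such lines in the spaces $A[\ell]\otimes\overline{\mathbb F}_\ell$ all become Galois-stable over one number field. By Faltings's theorem, stable lines for infinitely many $\ell$ force CM.

Several ideas are borrowed. Showing that extensions of bounded degree are unramified and then applying Hermite's theorem is Serre's strategy for normalizers of Cartan subgroups [S, §4.2]. The condition $e<p-1$ below is familiar from Raynaud's work [R]. Lemma 2 is a standard estimate for formal groups, Lemma 3 is a weak form of Mal'cev's theorem [M], and Lemma 4 is essentially the content of Zarhin's theorems. We prove all three lemmas directly.

### Results quoted

Beyond the basic theory of abelian varieties, we use the following.

**(F) Faltings's theorem.** Let $A$ be an abelian variety over a number field $K$. For every prime $\ell$, the $\Gamma_K$-module $V_\ell(A)$ is semisimple, with commutant $\operatorname{End}_K(A)\otimes\mathbb Q_\ell$ [F]. For all but finitely many $\ell$, the $\Gamma_K$-module $A[\ell]$ is semisimple, with commutant $\operatorname{End}_K(A)\otimes\mathbb F_\ell$ ([FW, Chapter IV, §4], [Z1, §5.4]).

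**(He) Hermite's theorem.** A number field has only finitely many extensions of bounded degree that are unramified outside a given finite set of places.

**(G) Good reduction.** Over a $p$-adic field, an abelian variety isogenous to one with good reduction has good reduction [ST, §1]. The isogeny extends to the abelian schemes over the valuation ring, by the Néron mapping property.

Note that (F) alone does not exclude solvable mod-$\ell$ images. For a non-CM elliptic curve it says that $A[\ell]$ is absolutely irreducible for large $\ell$, which allows the normalizer of a Cartan subgroup. Proposition 1 closes this gap.

## 2. Finite subgroups with few conjugates

**Lemma 2.** *Let $F/\mathbb Q_p$ be a finite extension with ramification index $e<p-1$, valuation ring $\mathcal O_F$ and uniformizer $\pi$. Let $\mathcal O$ be the valuation ring of $\overline F$. For an abelian scheme $Y$ over $\mathcal O_F$, the kernel of $Y(\mathcal O)\to Y(\mathcal O/\pi\mathcal O)$ is torsion-free.*

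*Proof.* Normalize the valuation by $\operatorname{ord}(p)=1$. A nonzero point $y$ of the kernel lies in the formal group of $Y$. The least valuation $t$ of its coordinates satisfies $t\ge 1/e>1/(p-1)$.

Let $q$ be a prime. Multiplication by $q$ is given by power series $[q](T)=qT+(\text{higher terms})$ over $\mathcal O_F$.

If $q\ne p$, the linear term has valuation $t$ at $y$, and the higher terms have valuation at least $2t$.

If $q=p$, all partial derivatives of $[p](T)$ are divisible by $p$, because $[p]^*\omega=p\omega$ for a basis of invariant differentials $\omega$. So every monomial of degree less than $p$ has coefficient divisible by $p$. At $y$, the linear term has valuation $1+t$, and the higher terms have valuation at least $\min(1+2t,\,pt)>1+t$.

In both cases $[q]y\ne0$. ∎

*Proof of Proposition 1.* Let $C\subset A^s(\overline K)$ be a finite subgroup with at most $d$ conjugates. The kernel of the permutation action of $\Gamma_K$ on these conjugates defines a Galois extension $L/K$ of degree at most $d!$. We claim that

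> $L/K$ is unramified at every place $v$ of good reduction for $A$ whose residue characteristic $p$ exceeds $d!\,[K:\mathbb Q]+1$.

The remaining places form a finite set independent of $s$ and $C$. So the claim and (He) leave only finitely many possible fields $L$, and their compositum is the required $K'$.

To prove the claim, fix an embedding $\overline K\subset\overline{K_v}$ and put $F=LK_v$. Its ramification index over $\mathbb Q_p$ is at most $[L:\mathbb Q]<p-1$. Let $\pi$ and $\mathcal O$ be as in Lemma 2. By (G), the isogeny $A^s_F\to A^s_F/C$ extends to a homomorphism
$$f\colon X\longrightarrow Y$$
of abelian schemes over $\mathcal O_F$. Here $X$ is the base change of the abelian scheme over $\mathcal O_{K_v}$ that extends $A^s$. The kernel of $f$ on $X(\mathcal O)=A^s(\overline{K_v})$ is $C$.

Let $\sigma$ belong to the inertia group of $\overline{K_v}/K_v$. It preserves the ideal $\pi\mathcal O$. Since $F/K_v$ is Galois, it also preserves $\mathcal O_F$, and it acts trivially on the residue field $\mathcal O_F/\pi\mathcal O_F$. Thus $\sigma$ induces an automorphism $\bar\sigma$ of $\mathcal O/\pi\mathcal O$ *as an $\mathcal O_F$-algebra*. Consequently $\bar\sigma$ acts on the groups $X(\mathcal O/\pi\mathcal O)$ and $Y(\mathcal O/\pi\mathcal O)$, and it commutes with $f$.

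Write a bar for reduction modulo $\pi\mathcal O$. For $x\in C$ we get
$$\overline{f(\sigma x)}=f(\bar\sigma\bar x)=\bar\sigma f(\bar x)=0 .$$
The point $f(\sigma x)$ is torsion, so it is zero by Lemma 2. Hence $\sigma x\in C$, and so $\sigma C=C$.

The same argument applies to each conjugate of $C$, with the same field $L$. So $\sigma$ acts trivially on $L$, which proves the claim. ∎

## 3. Two lemmas on lines

**Lemma 3.** *Let $V$ be a vector space of dimension $m\ge1$ over an algebraically closed field $k$, and let $G\subset\operatorname{GL}(V)$ be a solvable subgroup. Then some line in $V$ has at most $(m!)^3$ translates under $G$.*

*Proof.* We use induction on $m$. If $G$ consists of scalars, any line will do. Otherwise, let $N$ be the last term of the derived series of $G$ that does not consist of scalars, and let $Z$ be the centre of $N$. Both are normal in $G$.

Commutators in $N$ are scalars. So each $x\in N$ is an eigenvector for the conjugation action of $N$ on $\operatorname{End}(V)$, with some character $\chi_x\colon N\to k^\times$. We have $\chi_x=\chi_y$ exactly when $xZ=yZ$. Eigenvectors with distinct characters are linearly independent, so $[N:Z]\le m^2$.

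Choose a non-scalar $x\in N$. The abelian group $B=\langle Z,x\rangle$ has at most $m^2$ conjugates in $G$, since $\gamma B\gamma^{-1}$ depends only on the coset $\gamma x\gamma^{-1}Z$. Let $U\ne0$ be a simultaneous eigenspace of $B$. Then $U\ne V$, since $x$ is not scalar.

Each translate of $U$ is one of the at most $m$ simultaneous eigenspaces of a conjugate of $B$. So the stabilizer of $U$ has index at most $m^3$ in $G$. By induction, some line in $U$ has at most $((m-1)!)^3$ translates under this stabilizer, and hence at most $(m!)^3$ under $G$. ∎

From now on, Galois groups act on tensor products through the first factor only.

**Lemma 4.** *Let $A$ be an abelian variety over a number field $K$, with $A_{\overline K}$ simple and non-CM. Then $\Gamma_K$ stabilizes no line in*

*(i) $V_\ell(A)\otimes_{\mathbb Q_\ell}\overline{\mathbb Q}_\ell$, for every $\ell$;*

*(ii) $A[\ell]\otimes_{\mathbb F_\ell}\overline{\mathbb F}_\ell$, for all but finitely many $\ell$.*

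*Proof.* Fix $\overline K\subset\mathbb C$, and put $R=\operatorname{End}_K(A)$ and $\Lambda=H_1(A(\mathbb C),\mathbb Z)$. Since $D=R\otimes\mathbb Q$ is a division algebra, $\Lambda\otimes\mathbb Q\cong D^r$ for some $r$. So for some integer $c\ge1$ there is an isomorphism of left $R$-modules
$$\Lambda[1/c]\cong R[1/c]^r .$$
If $r=1$, then $\dim_{\mathbb Q}D=2\dim A$, so $D$ is noncommutative because $A$ is non-CM. In that case choose $a,b\in R$ with $ab\ne ba$, and replace $c$ by a multiple so that $ab-ba$ is a unit of $R[1/c]$.

In case (i), let $k=\overline{\mathbb Q}_\ell$. In case (ii), let $k=\overline{\mathbb F}_\ell$, where $\ell\nmid c$ and $\ell$ is not one of the exceptions in (F). Put $R_k=R\otimes k$. As an $R_k$-module, the representation in question is
$$V=\Lambda\otimes k\cong R_k^{\,r}.$$
By (F), it is a semisimple $\Gamma_K$-module with commutant $R_k$. Indeed, commutants are compatible with extension of scalars, and so is semisimplicity over a perfect field.

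A stable line would therefore be the image of a projector $u\in R_k$, giving
$$1=\dim_k uV=r\cdot\dim_k uR_k .$$
So $r=1$, and $uR_k$ is a one-dimensional right $R_k$-module. The elements $a$ and $b$ act on it by scalars. Hence the unit $ab-ba$ acts as zero, a contradiction. ∎

## 4. Proof of the Theorem

Replacing $K$ by a finite extension can only enlarge $K^{n\text{-solv}}$ and $K^{\rm solv}$. Both assertions are preserved by products and by $K$-isogenies. So we may assume that $A_{\overline K}$ is simple and non-CM, of dimension $g$. Lemma 4 then applies to $A$ over every finite extension of $K$.

**Proof of (b).** Put $d=((2g)!)^3$, and let $K'$ be given by Proposition 1. Suppose that $\ell$ is a prime with $W=A(K^{\rm solv})[\ell]\ne0$. The group $\Gamma_K$ preserves $W$ and acts on it through a finite solvable group. By Lemma 3, some line $\overline{\mathbb F}_\ell w\subset W\otimes\overline{\mathbb F}_\ell$ has at most $d$ translates under $\Gamma_K$.

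Choose $s$ with $w\in A[\ell]\otimes\mathbb F_{\ell^s}$. A basis of $\mathbb F_{\ell^s}$ over $\mathbb F_\ell$ gives an isomorphism of $\Gamma_K$-modules
$$A[\ell]\otimes\mathbb F_{\ell^s}\cong A^s[\ell].$$
It identifies $\mathbb F_{\ell^s}w$ with a finite subgroup of $A^s(\overline K)$ that has the same stabilizer as the line $\overline{\mathbb F}_\ell w$. By Proposition 1, this line is stable under $\Gamma_{K'}$.

Since $K'$ does not depend on $\ell$, Lemma 4(ii) over $K'$ leaves only finitely many possible primes $\ell$. Each $A[\ell]$ is finite, so (b) follows.

**Proof of (a).** Put $M=K^{n\text{-solv}}$. By (b), it suffices to show that $A(M)[\ell^\infty]$ is finite for each $\ell$.

Suppose it is infinite. Then the sets of points of exact order $\ell^j$ in $A(M)$, for $j\geq1$, are finite and nonempty. Their inverse limit under multiplication by $\ell$ is therefore nonempty, so
$$W=V_\ell(A)^{\operatorname{Gal}(\overline K/M)}\ne0 .$$
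The group $\Gamma_K$ preserves $W$ and acts on it through the solvable group $\operatorname{Gal}(M/K)$. By Lemma 3, some line in $W\otimes\overline{\mathbb Q}_\ell$ has a finite orbit. Its stabilizer is closed and of finite index, so it equals $\Gamma_{K''}$ for a finite extension $K''/K$. This contradicts Lemma 4(i) over $K''$. ∎
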